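\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\underline{x}}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\tp}{\operatorname{top}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A uniform Schinzel Hypothesis for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bodin, D\`ebes and Najib, finitely many irreducible polynomials $P(\x,y)$ over a suitable ring $R$ take simultaneously irreducible values at a Zariski-dense set of polynomials $y=M(\x)$. We show that, with at least two variables $\x$, a single $M$ works for all irreducible $P$ of degree at most $e$ in $\x$, whatever their coefficients and their degree in $y$. This holds over every integral domain. Over an infinite UFD, such $M$ are Zariski-dense in degree $d$ exactly when $d\geq e+1$, except in two variables over a field with no separable extension of degree $d$. In that case, and in characteristic $0$, the exact condition is $d\geq e+3$. We also settle a question of the same authors about power series rings.
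\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schinzel's Hypothesis (H) \cite{SS} predicts that finitely many irreducible polynomials in $\Zz[y]$, whose product has no fixed prime divisor, are simultaneously prime at infinitely many integers. Bodin, D\`ebes and Najib proved an analog in which $\Zz$ is replaced by $R[\x]=R[x_1,\ldots,x_n]$. They assume that $R$ is a unique factorization domain (UFD) whose fraction field has a product formula, and is imperfect if its characteristic is positive. Their main result \cite[Theorem 1.1]{BDN} reads:

\smallskip\noindent
(*) \emph{Let $P_1,\ldots,P_s\in R[\x,y]$ be irreducible, of positive degree in $y$ and of degree $\leq e$ in $\x$. Let $d_1,\ldots,d_n\geq1$ satisfy $d_1+\cdots+d_n\geq e+2$. Among the $M\in R[\x]$ with $\deg_{x_j}(M)\leq d_j$ for all $j$, those for which every $P_i(\x,M)$ is irreducible in $R[\x]$ are Zariski-dense.}
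\smallskip

The class of rings has since been enlarged. An integral Hilbert specialization property was developed in \cite{BDKN}, and positive density versions over global fields are given in \cite{BDW}. Behajaina, D\`ebes and K\"onig \cite{BDK} proved the polynomial Schinzel hypothesis over all integrally Hilbertian rings, and deduced the existence of suitable $M$ over any domain when $n\geq 2$. In all these statements the family of polynomials is finite and $M$ depends on it. We show that for $n\geq 2$ neither restriction is needed.

\subsection{Main results}
Let $R$ be an integral domain and $e\geq 0$. Call $M\in R[\x]$ \emph{$e$-universal} if
\begin{center}
$P(\x,M(\x))$ is irreducible in $R[\x]$\\
for \emph{every} irreducible $P\in R[\x,y]$ with $\deg_{\x}(P)\leq e$.
\end{center}
No bound is put on $\deg_y(P)$ or on the coefficients of $P$. The \emph{top form} of a nonzero polynomial is its homogeneous part of highest degree.

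\begin{theorem}\label{thm:exist}
Let $R$ be an integral domain and $n\geq 2$.

\noindent{\rm (a)} The polynomial $x_1^{e+1}+x_2^{e+2}$ is $e$-universal, for every $e\geq 0$.

\noindent{\rm (b)} A polynomial $M$ of degree $d\geq 1$ whose top form is a prime element of $R[\x]$ is $(d-1)$-universal. The converse holds if $R$ is a UFD.
\end{theorem}

The uniform counterpart of (*) is a density statement. Let $\Pol_{R,n,d}$ be the affine space of polynomials in $R[\x]$ of total degree $\leq d$. Say that $(R,n,d)$ is \emph{exceptional} if $n=2$ and $R$ is a field with no separable extension of degree $d$.

\begin{theorem}\label{thm:dense}
Let $R$ be an infinite UFD, and let $n\geq 2$, $d\geq 1$, $e\geq 0$.

\noindent{\rm (a)} If $(R,n,d)$ is not exceptional, the $e$-universal polynomials are Zariski-dense in $\Pol_{R,n,d}$ if and only if $d\geq e+1$.

\noindent{\rm (b)} If $(R,n,d)$ is exceptional and $R$ is of characteristic $0$, they are Zariski-dense in $\Pol_{R,n,d}$ if and only if $d\geq e+3$.
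\end{theorem}

This determines the exact range for every UFD of characteristic $0$ and every $n\geq 2$. Fields with a product formula are Hilbertian, hence have separable extensions of all degrees. So all the rings allowed in (*) fall under (a).

\subsection{Examples}
Take $M=x_1^{e+1}+x_2^{e+2}$ over $\Zz$, $\Cc$ or $\Ff_2$. Then all the polynomials $M+A$ with $\deg(A)\leq e$ are irreducible at once: the same $M$ solves the twin prime problem for every gap of degree $\leq e$. Likewise $BM^m+A$ is irreducible whenever $By^m+A$ is, for all $m\geq 1$ and all $A,B$ of degree $\leq e$. So is $P(M)$, for every irreducible $P\in R[y]$.

\subsection{Exceptional fields}
Over $\Cc$, $\overline{\Qq}$ or $\Rr$, binary forms of degree $\geq 3$ are reducible and Theorem \ref{thm:exist}(b) does not apply. Theorem \ref{thm:dense}(b) comes from the following result, whose proof takes up most of the paper.

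\begin{theorem}\label{thm:NL}
For every $d\geq 3$ there is an integer $\Delta$ with this property. Let $K$ be a field of characteristic $0$ and $M\in\Pol_{K,2,d}$. If the $\binom{d+2}{2}$ coefficients of $M$ satisfy no nontrivial polynomial relation over $\Qq$ of degree $\leq\Delta$, then $M$ is $(d-3)$-universal.
\end{theorem}

This is a statement of Noether--Lefschetz type: every irreducible surface $P(x_1,x_2,y)=0$ with $\deg_{\x}(P)\leq d-3$ meets the graph $y=M(x_1,x_2)$ in an integral curve. The bound $d-3$ cannot be raised when $K$ is algebraically closed.

\subsection{Partial degrees}
For a tuple $\underline d=(d_1,\ldots,d_n)$ of positive integers, set $|\underline d|=d_1+\cdots+d_n$ and let $\Pol_{R,n,\underline d}$ be the space used in (*), defined by $\deg_{x_j}(M)\leq d_j$ for all $j$.

\begin{theorem}\label{thm:box}
Let $R$ be an infinite UFD.

\noindent{\rm (a)} If $n\geq 2$, statement {\rm (*)} holds for $R$, and it suffices that $|\underline d|\geq e+1$.

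\noindent{\rm (b)} If $n\geq 3$, there is a Zariski-dense set of $M\in\Pol_{R,n,\underline d}$ such that $P(\x,M)$ is irreducible for every irreducible $P\in R[\x,y]$ with $\deg_{x_j}(P)<d_j$, $j=1,\ldots,n$.
\end{theorem}

For Hilbertian rings, (a) can also be derived from \cite{BDKN}. Its bound is optimal for $R=\Zz$. Indeed, take the polynomials $y-A$, where $A\in\Pol_{\Zz,n,\underline d}$ has coefficients in $\{0,1\}$. For each $M\in\Pol_{\Zz,n,\underline d}$, one of the $M-A$ is divisible by $2$.

\subsection{One variable}
For $n=1$, no $M$ of degree $\geq 2$ is even $0$-universal, as $P=y-M(0)$ shows. A uniform statement survives when $R$ is itself a polynomial ring. On the other hand, Theorem \ref{thm:box}(a) does not extend to $n=1$.

\begin{proposition}\label{prop:one}
{\rm (a)} Let $R=R_0[u]$ with $R_0$ an integral domain. Let $d\geq 1$, $h\geq0$, and let $b>dh$ be prime to $d$. Set $M=u^b+m(x)$, with $m\in R_0[x]$ of degree $d$. Then $P(x,M)$ is irreducible for every irreducible $P\in R[x,y]$ with $\deg_x(P)<d$ and $\deg_u(P)\leq h$. These $M$ are Zariski-dense in $\Pol_{R,1,d}$ if $R_0$ is infinite.

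\noindent{\rm (b)} Let $R$ be a Henselian local domain and $t$ a nonzero element of its maximal ideal. Then $P=x-ty$ is irreducible, but $P(x,M)$ is reducible for every $M\in R[x]$ of degree $\geq 2$.
\end{proposition}

It is asked in \cite[\S 5.1]{BDN} whether (*) holds for rings such as $\Cc[[u_1,\ldots,u_r]]$, $r\geq 2$. By Theorem \ref{thm:box}(a) and Proposition \ref{prop:one}(b), it holds for these power series rings if and only if $n\geq 2$.

\subsection{The method}
An infinite intersection of Hilbert subsets can be empty, and we do not use Hilbert specialization. Theorem \ref{thm:exist} rests on a short argument with top forms. The idea behind it, that a prime top form gives rise to a new multiplicative degree function, is that of MacLane's key polynomials \cite{Mac} and of the Abhyankar--Moh theory of curves with one place at infinity \cite{AM}. Other explicit irreducibility criteria for compositions appear in \cite{BZ}; their conditions depend on the degree of the outer polynomial.

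For Theorem \ref{thm:NL} we first take $M$ generic and differentiate a factorization with respect to the coefficients of $M$. This is modelled on the infinitesimal proofs of the Noether--Lefschetz theorem (see \cite{Gre}), and uses the vector fields with a simple pole on the universal hypersurface that appear in \cite{Voi}. We then specialize $M$ by an interpolation in a formal group, as in the method of Skolem and Chabauty \cite{Cha}.

\smallskip\noindent
{\bf Final note.} Three questions are left open: density for exceptional triples in characteristic $p>0$, a version of Theorem \ref{thm:box}(b) for $n=2$, and an analog of Proposition \ref{prop:one}(a) for $\Zz[x]$, with the coefficients of $P$ bounded and $\deg_y(P)$ arbitrary.

\smallskip
The algebraic lemmas are in \S\ref{sec:strategy}. Generic polynomials in two variables are treated in \S\ref{sec:geom} and specialized in \S\ref{sec:spec}. The statements above are proved in \S\ref{sec:proofs}.

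\section{General strategy}\label{sec:strategy}

We write $Q(M)$ for $Q(\x,M(\x))$. The map $Q\mapsto Q(M)$ from $R[\x,y]$ to $R[\x]$ is onto, with kernel $(M-y)$. Our aim is always to lift a factorization of $P(M)$ to one of $P$.

Give $x_1,\ldots,x_n$ nonnegative integer weights and give $y$ the weight $0$. Denote the weighted degree by $w$ and the weighted top form by $\tp$.

\begin{lemma}\label{lem:key}
Let $R$ be an integral domain and $M\in R[\x]$. Assume that $w(M)>0$ and that $\varphi=\tp(M)$ is a prime element of $R[\x]$. If $P\in R[\x,y]$ is irreducible and $w(P)<w(M)$, then $P(M)$ is irreducible in $R[\x]$.
\end{lemma}

\begin{proof}
Since $\tp(M-y)=\varphi$, a nonzero multiple of $M-y$ has top form divisible by $\varphi$, and weighted degree $\geq w(M)$. Hence $P(M)$ is neither zero nor a unit: otherwise $P-P(M)$ would vanish, and $P$ would be zero or a unit.

Call $Q\in R[\x,y]$ \emph{reduced} if $Q\neq0$ and $\varphi\nmid\tp(Q)$. As $\varphi$ is prime in $R[\x,y]$, a product of reduced polynomials is reduced. Moreover every nonzero $G\in R[\x]$ is $Q(M)$ for some reduced $Q$. To see this, choose $Q$ with $Q(M)=G$ and $w(Q)$ minimal. If $\tp(Q)=\varphi T$, then $Q-(M-y)T$ contradicts minimality.

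Suppose now that $P(M)=GH$. Write $G=Q_1(M)$ and $H=Q_2(M)$ with $Q_1,Q_2$ reduced. Then $Q_1Q_2-P$ is a multiple of $M-y$. If $w(Q_1Q_2)>w(P)$, its top form is $\tp(Q_1Q_2)$, which is not divisible by $\varphi$; this is impossible. So $w(Q_1Q_2)\leq w(P)<w(M)$, which forces $Q_1Q_2=P$. Thus $Q_1$ or $Q_2$ is a unit, and so is $G$ or $H$.
\end{proof}

When the top form is not prime, we first lift factorizations over a larger field of coefficients. The next lemma brings them back.

\begin{lemma}\label{lem:descent}
Let $K$ be a field and $M\in K[\x]$ of total degree $d\geq1$.

\noindent{\rm (a)} If $Q\in K[\x,y]$ is nonzero and $\deg_{\x}(Q)<d$, then $Q(M)\neq 0$.

\noindent{\rm (b)} If $Q\in K(y)[\x]$, $\deg_{\x}(Q)<d$ and $Q(M)\in K[\x]$, then $Q\in K[\x,y]$.

\noindent{\rm (c)} Let $P\in K[\x,y]$ be irreducible with $\deg_{\x}(P)<d$. If $Q(M)$ is irreducible in $\overline K[\x]$ for each irreducible factor $Q$ of $P$ in $\overline K[\x,y]$, then $P(M)$ is irreducible in $K[\x]$.
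\end{lemma}

\begin{proof}
(a) The polynomial $Q$ is not a multiple of $M-y$.

(b) Write $Q=Q_0/q$ with $Q_0\in K[\x,y]$ and $q\in K[y]$ of minimal degree. If $c\in\overline K$ is a root of $q$, then $M-c$ divides $Q_0(M)$, hence divides $Q_0(\x,c)$. For degree reasons $Q_0(\x,c)=0$. The minimal polynomial of $c$ then divides both $Q_0$ and $q$, a contradiction.

(c) A divisor $G\in K[\x]$ of $P(M)$ equals $Q(M)$ for some divisor $Q$ of $P$ in $\overline K[\x,y]$. Apply a $K$-linear projection $\overline K\to K$ to the coefficients of $Q$. This gives $Q'\in K[\x,y]$ with $Q'(M)=G$, and $Q'=Q$ by (a). So $Q$ divides $P$ in $K[\x,y]$, and is constant or associate to $P$.
\end{proof}

Applying (a) modulo a prime element $\pi$ of a UFD $R$, we get, for $P\in R[\x,y]$ and $M\in R[\x]$:
\begin{equation}\label{eq:prim}
\text{if $\pi\nmid P$ and $\deg(M\bmod\pi)>\deg_{\x}(P)$, then $\pi\nmid P(M)$.}
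\end{equation}

\section{The geometric part}\label{sec:geom}

In this section $n=2$, $d\geq 3$, and $k$ is an algebraically closed field of characteristic $0$.

\subsection{The generic fiber}\label{ssec:fiber}
Let $M\in k[x_1,x_2]$ have top form
\begin{equation}\label{eq:transverse}
c\prod_{i=1}^d(x_2-a_ix_1),\qquad c\neq0,\quad a_1,\ldots,a_d\ \text{distinct}.
\end{equation}
Set $F=k(y)$, $f=M-y$, $f_j=\partial f/\partial x_j$ and $\A=F[\x]/(f)$. The ring $\A$ is the localization of $k[\x]$ at the nonzero elements of $k[M]$. It is a UFD of dimension one, hence a principal ideal domain. The projective closure $C$ of the curve $f=0$ is a smooth plane curve over $F$. It meets the line at infinity transversally at the points $p_i=(1:a_i:0)$.

For $G\in F(C)$ let $\nu_i(G)=-\operatorname{ord}_{p_i}(G)$ and $\delta(G)=\max_i\nu_i(G)$. Let $S_j\subset F[\x]$ be the space of polynomials of degree $\leq j$, with $S_j=0$ for $j<0$. We use these standard facts about smooth plane curves.

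\smallskip\noindent
(C1) The elements of $\A$ with $\delta\leq j$ are the classes of the elements of $S_j$. For $j<d$ we regard $S_j$ as a subspace of $\A$; on it $\delta=\deg$.

\noindent
(C2) We have $\nu_i(x_1)=1$ and $\nu_i(f_2)=d-1$. The differential $\omega=dx_1/f_2$ has divisor $(d-3)\sum_ip_i$.

\noindent
(C3) For nonzero $G\in\A$, we have $\dim_F\A/(G)=\sum_i\nu_i(G)$.

\begin{proposition}\label{prop:generic}
Assume that the coefficients of $M\in\Pol_{k,2,d}$ are algebraically independent over $\Qq$. Then, for all nonzero $G,H\in\A$,
\begin{equation}\label{eq:additive}
\delta(GH)\leq d-3\quad\Longrightarrow\quad\delta(GH)=\delta(G)+\delta(H).
\end{equation}
\end{proposition}

We keep this assumption until the end of \S\ref{sec:geom}.

\subsection{Differentiating a factorization}
Write $M=\sum_{|\alpha|\leq d}\lambda_\alpha\x^\alpha$ and complete the $\lambda_\alpha$ to a transcendence basis of $k/\Qq$. For $\alpha\neq0$, let $\partial_\alpha$ be the derivation $\partial/\partial\lambda_\alpha$ of $k$, extended to $F$ by $\partial_\alpha y=0$. Let $\partial_0=-\partial/\partial y$. These derivations commute. They act on $F[\x]$ through the coefficients, and $\partial_\alpha f=\x^\alpha$ for all $\alpha$.

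Let $k_0\subset k$ be the common kernel of the $\partial_\alpha$ in $k$. It is algebraically closed, and the $\lambda_\alpha$ with $\alpha\neq0$ are algebraically independent over it. In particular no $a_i$ lies in $k_0$.

For $N=\sum c_\alpha\x^\alpha\in S_d$, set $\partial_N=\sum c_\alpha\partial_\alpha$, so that $\partial_Nf=N$. The operator
\[
D_N=\partial_N-\frac{N}{f_2}\,\frac{\partial}{\partial x_2}
\]
induces the unique derivation of $F(C)$ which extends $\partial_N|_F$ and kills $x_1$. On the Laurent expansion in $1/x_1$ at $p_i$, it therefore acts through the coefficients. Hence
\begin{equation}\label{eq:poles}
\nu_i(D_NG)\leq\nu_i(G),\qquad\text{while}\qquad \nu_i(dG/dx_1)\leq\nu_i(G)-1,
\end{equation}
where $d/dx_1$ is differentiation along $C$. The second inequality is an equality if $\nu_i(G)\neq0$.

For $N\in S_{d-1}$ and $j\in\{1,2\}$, set
\[
\xi_{N,j}=x_j\partial_N-\partial_{x_jN}=x_jD_N-D_{x_jN}.
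\]
This derivation of $F[\x]$ kills $f$, $x_1$ and $x_2$. So it acts on $\A$, and by \eqref{eq:poles} it raises each $\nu_i$ by at most $1$.

\begin{lemma}\label{lem:T}
Let $0\leq e\leq d-3$, and let $G,H\in F[\x]$ represent nonzero elements of $\A$ with $\delta(GH)\leq e$. There is $T\in\A$ such that, in $\A$,
\[
\theta_N:=H\,\partial_NG-TN\in S_e,\qquad
\eta_j:=H\,\frac{\partial G}{\partial x_j}-Tf_j\in S_{e-1}
\]
for all $N\in S_d$ and $j=1,2$.
\end{lemma}

\begin{proof}
Set $T_0=H\,(\partial G/\partial x_2)/f_2\in F(C)$. Then
\[
H\partial_NG-T_0N=HD_NG,\quad
H\frac{\partial G}{\partial x_1}-T_0f_1=H\frac{dG}{dx_1},\quad
H\frac{\partial G}{\partial x_2}-T_0f_2=0.
\]
By \eqref{eq:poles} and (C1), it suffices to find $T\in\A$ with $\delta(T-T_0)\leq e-d$. By Serre duality \cite[Chapter II]{Ser} and (C2), such a $T$ exists if
\[
\sum_i\operatorname{Res}_{p_i}(T_0B\omega)=0\quad\text{for all }B\in S_{2d-3-e}.
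\]
As $e\leq d-3$, it is enough to check this for $B=NB'$ with $N\in S_d$ and $B'\in S_{d-3-e}$. In that case
\[
T_0B\omega=(H\partial_NG)B'\omega-(HD_NG)B'\omega .
\]
The first differential has no pole on the affine curve, so its residues at the $p_i$ add up to $0$. The second is regular at every $p_i$, by \eqref{eq:poles} and (C2).
\end{proof}

The map $N\mapsto\theta_N$ is $F$-linear, and
\begin{equation}\label{eq:theta}
\theta_N\equiv-TN \pmod H,\qquad H\,\xi_{N,j}G=x_j\theta_N-\theta_{x_jN}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:generic}}
We prove by induction on $e\leq d-3$ the assertion
\begin{center}
$(\mathrm A_e)$\quad if $G,H\in\A$ are nonzero and $\delta(GH)\leq e$, then $\delta(GH)=\delta(G)+\delta(H)$.
\end{center}
For $e=0$, Lemma \ref{lem:T} gives $H\,dG=\eta_1dx_1+\eta_2dx_2=0$ on $C$. So $G\in F$, and likewise $H\in F$. This proves $(\mathrm A_0)$ and shows that $\A^\times=F^\times$.

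Let $1\leq e\leq d-3$ and assume $(\mathrm A_{e-1})$. By (C1), irreducible polynomials of $F[\x]$ of degree $<e$ are then prime in $\A$. It suffices to prove the same in degree $e$. Indeed, every factorization in $\A$ of a nonzero element of $S_e$ is then a factorization in $F[\x]$, which gives $(\mathrm A_e)$.

Call $Q=GH$ a \emph{bad factorization} if $Q\in F[\x]$ is irreducible of degree $e$ and $G,H$ are nonunits of $\A$. By (C1), it satisfies
\begin{equation}\label{eq:bad}
\delta(G)+\delta(H)>e.
\end{equation}
To a bad factorization we attach representatives of $G,H$ in $F[\x]$, and $T,\theta_N,\eta_j$ as in Lemma \ref{lem:T}. We assume that a bad factorization exists and reach a contradiction.

\medskip\noindent
{\bf Step 1.} \emph{In a bad factorization, $T\notin(H)$.}

Suppose $T=HT_1$ and set $G_j=\partial G/\partial x_j-T_1f_j$. Then $HG_j=\eta_j\in S_{e-1}$, so $(\mathrm A_{e-1})$ gives $\delta(G_j)\leq e-1-\delta(H)$. Since $dG=G_1dx_1+G_2dx_2$ on $C$, the same bound holds for $\delta(dG/dx_1)$. As $G$ is nonconstant, $\delta(dG/dx_1)=\delta(G)-1$. This contradicts \eqref{eq:bad}.

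\medskip\noindent
{\bf Step 2.} \emph{Assume $H$ is squarefree in $\A$ and set $\mathcal B=\A/(H)$. Then:}

(i) \emph{the image of $S_e$ in $\mathcal B$ contains $T\mathcal B$;}

(ii) \emph{no $U\in\A$ with $\delta(U/H)\leq d-3-e$ is prime to $H$.}

Let $\overline S_j$ be the image of $S_j$ in $\mathcal B$. By \eqref{eq:theta}, $T\overline S_d\subset\overline S_e$. As $\mathcal B$ is a product of fields, multiplication by $T$ is injective on $T\mathcal B$. Hence
\[
\dim T\overline S_d=\dim T^2\overline S_d\leq\dim T\overline S_e .
\]
It follows that $T\overline S_e=T\overline S_{e+1}$. This space is stable under $x_1$ and $x_2$ and contains $T$, so it is $T\mathcal B$. This proves (i).

Let $U\in\A$ satisfy $\delta(U/H)\leq d-3-e$. For $B\in S_e$, the differential $BU\omega/H$ is regular at infinity, so its residues at the zeros of $H$ add up to $0$. By (i), the same holds for $BTU\omega/H$ for every $B\in\A$. Therefore $TU\in(H)$, and Step 1 gives (ii).

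\medskip\noindent
{\bf Step 3.} \emph{There is no bad factorization if $e\leq d-4$.}

We may take $H$ prime in $\A$. We may even take for $H$ an irreducible element of $k[\x]$ with one coefficient equal to $1$; then $H\A\cap k[\x]=Hk[\x]$. Step 2(ii), applied to $U=\xi_{N,j}H$, shows that all the $\xi_{N,j}$ preserve the ideal $H\A$. So do the derivations $\partial_\alpha-\x^\alpha\partial_0$, which are $\A$-linear combinations of them. As $\partial_0H=0$, the polynomial $H$ divides $\partial_\alpha H$ in $k[\x]$. Our normalization then forces $\partial_\alpha H=0$ for all $\alpha$.

Thus $H\in k_0[\x]$, and its top form vanishes at no $p_i$. So $\nu_i(H)=\delta(H)$ for all $i$, and $\delta(G)=e-\delta(H)$. This contradicts \eqref{eq:bad}.

\medskip
From now on $e=d-3$.

\medskip\noindent
{\bf Step 4.} \emph{In a bad factorization, $G$ and $H$ are non-associate primes and $\nu_i(Q)=e$ for all $i$. Both maps $S_e\to\A/(G)$ and $S_e\to\A/(H)$ are onto, with kernel $FQ$.}

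Consider first a bad factorization with $H$ prime. By Steps 1 and 2(i), $S_e\to\A/(H)$ is onto. Suppose that its kernel contains some $Q'=G'H$ not proportional to $Q$. Write $G=G_0U$ and $G'=G_0U'$ with $U,U'$ coprime in $\A$.

Let $t\in F$. If $Q+tQ'$ is not irreducible of degree $e$ in $F[\x]$, its irreducible factors have degree $<e$. They are prime in $\A$, so $H$ is one of them up to $F^\times$. This cannot happen for two values of $t$, for $H$ would then be a proper factor of $Q$ in $F[\x]$. Next, the function $U/U'$ is nonconstant and has finitely many critical values. So we can choose $t$ such that $Q+tQ'$ is irreducible of degree $e$, the element $H_t=U+tU'$ is squarefree, and
\[
\nu_i(H_t)=\max(\nu_i(U),\nu_i(U'))\quad\text{for all } i.
\]
As $U,U'$ are not both constant, $H_t$ is not a unit. Thus $Q+tQ'=(G_0H)H_t$ is a bad factorization. But $U'$ is prime to $H_t$ and $\delta(U'/H_t)\leq0$, contrary to Step 2(ii).

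So the kernel is $FQ$, and $\dim\A/(H)=\binom{e+2}{2}-1=ed/2$. This applies to every prime factor of $Q$. Since $\dim\A/(Q)=\sum_i\nu_i(Q)\leq ed$ by (C3), there are exactly two prime factors $G,H$, counted with multiplicity, and $\nu_i(Q)=e$ for all $i$. If $G$ and $H$ were associate, we would have $\delta(G)=\delta(H)=e/2$, against \eqref{eq:bad}. This proves Step 4.

\smallskip
Since $\nu_i(Q)=e$ for all $i$, (C1) shows that an element of $S_{d-1}$ divisible by $Q$ in $\A$ is divisible by $Q$ in $F[\x]$. Let $I_j$ be the kernel of $S_j\to\A/(H)$. Let $T'$ and $\theta'_N=G\partial_NH-T'N$ be given by Lemma \ref{lem:T} with $G$ and $H$ exchanged. By Step 1, $T'\notin(G)$.

\medskip\noindent
{\bf Step 5.} \emph{For $N\in I_{d-1}$ and $j=1,2$, we have}
\begin{equation}\label{eq:linear}
x_j\theta'_N\equiv\theta'_{x_jN}\pmod Q\quad\text{\emph{in} }F[\x].
\end{equation}

Put $\xi=\xi_{N,j}$. By \eqref{eq:theta}, $\theta_N$ and $\theta_{x_jN}$ lie in $I_e=FQ$, and so $H\xi G=uQ$ for some $u\in S_1$. Hence
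\[
\xi G=uG+vf\quad\text{in }F[\x],\ \text{for some }v\in F[\x].
\]
We differentiate a second time. Put $X=x_1^d$, $\partial=\partial_X$ and $\theta=\theta_X$. The commutator $\partial\xi-\xi\partial$ equals $\xi'=\xi_{\partial N,j}$. So, in $\A$,
\[
\xi(\partial G)=(\partial u)G+u\,\partial G+vX-\xi'G .
\]
Apply $\xi$ to the identity $H\partial G=\theta+TX$ and substitute. We get
\[
(\xi H)(\partial G)=\theta^*+T^*X,
\]
where $T^*=\xi T-uT-vH\in\A$ and
\[
\theta^*=\xi\theta-(\partial u)Q-u\theta+H\xi'G\in S_{e+1}.
\]
Eliminating $\partial G$ gives $(HT^*-T\xi H)X=\theta\,\xi H-H\theta^*$. Set $Z=G(HT^*-T\xi H)$. Then
\[
ZX=\theta\cdot G\xi H-Q\theta^*,
\]
and the right-hand side has $\delta\leq 2e+1$. As $\nu_i(X)=d$ for all $i$, we obtain $Z\in S_{e-2}$. But $Z$ is divisible by $G$, so $Z=0$ by Step 4. Thus $H$ divides $T\xi H$, and it divides $\xi H$ by Step 1. Therefore $Q$ divides $G\xi H=x_j\theta'_N-\theta'_{x_jN}$, which proves \eqref{eq:linear}.

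\medskip\noindent
{\bf Step 6.} \emph{Conclusion.}

Let $Q_e$ be the top form of $Q$. Choose independent linear forms $\ell,\ell'$ in $x_1,x_2$ with $\ell\nmid Q_e$. For $N\in I_{e+1}$, \eqref{eq:linear} gives $\ell^2\theta'_N\equiv\theta'_{\ell^2N}\pmod Q$. Let $\rho(N)$ be a polynomial of least degree congruent to $\theta'_N$ modulo $Q$. If it is nonzero, $Q_e$ divides neither its top form nor that of $\ell^2\rho(N)$. So $\ell^2\rho(N)$ also has least degree in its class, and this degree is at most $e$. Hence $\rho(N)\in S_{e-2}$. In particular $\rho(N)$ is unique, and $\rho:I_{e+1}\to S_{e-2}$ is linear.

If $\rho(N)=0$, then $G$ divides $\theta'_N$, hence $T'N$, hence $N$. As $H$ divides $N$ too, $N\in QS_1$. Now $\dim I_{e+1}=\binom{e+3}{2}-ed/2=e+3>3$. So $\rho\neq0$. Let $m$ be the largest degree of an element of its image, and let $E\neq0$ be the space of homogeneous parts of degree $m$ of the elements of this image.

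Since $S_e\to\A/(H)$ is onto, every form of degree $e+1$ is the part of degree $e+1$ of an element of $I_{e+1}$. Also, the ideal $(\ell,Q_e)$ contains all forms of degree $e+2$. So for $N\in I_{e+1}$ we can write
\[
\ell'N=\ell N'+QB+N''\quad\text{with }N',N''\in I_{e+1},\ B\in S_2 .
\]
The element $\theta'_{QB}$ is divisible by $G$, so it lies in $FQ$. Applying $\theta'$ and \eqref{eq:linear}, we find
\[
\ell'\rho(N)\equiv\ell\rho(N')+\rho(N'')\pmod Q .
\]
Both sides have degree $<e$, so they are equal. Comparing the parts of degree $m+1$ gives $\ell'E\subset\ell E$. This is impossible, as one sees on a nonzero element of $E$ divisible by the least power of $\ell$. The proof of Proposition \ref{prop:generic} is complete. \qed

\section{The specialization side}\label{sec:spec}

Proposition \ref{prop:generic} says nothing over a field such as $\overline\Qq$. Property \eqref{eq:additive} involves infinitely many divisors supported at infinity, and each may impose a condition on $M$. We show that these conditions have bounded degree.

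\begin{proposition}\label{prop:special}
For every $d\geq3$ there is an integer $\Delta$ with this property. Let $k$ be algebraically closed of characteristic $0$, and let the coefficients of $M\in\Pol_{k,2,d}$ satisfy no nontrivial relation over $\Qq$ of degree $\leq\Delta$. Then $M$ satisfies \eqref{eq:transverse} and \eqref{eq:additive}.
\end{proposition}

\subsection{Interpolation}
Regard $c$, $a_1,\ldots,a_d$ and the $\lambda_\alpha$ with $|\alpha|<d$ as indeterminates. Let $B$ be the $\Qq$-algebra they generate, with $c$ and the $a_i-a_j$ ($i\neq j$) inverted. A homomorphism $b:B\to k$ is the same as a polynomial $M$ satisfying \eqref{eq:transverse}, with an ordering of the $a_i$. For $\underline\nu\in\Zz^d$, let $h_b(\underline\nu)=\dim_FH^0(C,\sum_i\nu_ip_i)$, where $C$ is the curve of \S\ref{ssec:fiber}. Let $b^*$ be the embedding of $B$ in an algebraic closure of its fraction field.

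\begin{lemma}\label{lem:skolem}
There is a finite-dimensional $\Qq$-subspace $\Psi\subset B$ such that $h_b=h_{b^*}$ on $\Zz^d$ whenever $b$ is injective on $\Psi$.
\end{lemma}

\begin{proof}
Let $M_j$ be the homogeneous part of degree $j$ of the universal polynomial $M\in B[\x]$. Consider the projective plane curve $\mathcal C$ over $B[[\varepsilon]]$ with equation
\[
\sum_{j=0}^d(\varepsilon Z)^{d-j}M_j(X_1,X_2)=Z^d .
\]
Modulo $\varepsilon$ it is the smooth curve $M_d(X_1,X_2)=Z^d$. As $\mathcal C$ is proper and $\varepsilon$ lies in the Jacobson radical, $\mathcal C$ is smooth. It has the sections $p_i=(1:a_i:0)$. Its base change to $k((\varepsilon))$ through $b$ is isomorphic to that of $C$, by $y=\varepsilon^{-d}$ and $x_j=X_j/(\varepsilon Z)$.

Let $J$ be the relative Jacobian of $\mathcal C$ \cite[Chapter 9]{BLR}. Modulo $\varepsilon$, the line $X_2=a_iX_1$ cuts out the divisor $d\,p_i$. So the classes $s_i\in J(B[[\varepsilon]])$ of the divisors $d(p_i-p_d)$, $i<d$, vanish modulo $\varepsilon$. In characteristic $0$, the logarithm identifies the formal group of $J$ with the additive formal group of its Lie algebra. With new indeterminates $\underline m=(m_1,\ldots,m_{d-1})$, we thus get compatible points
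\[
s(\underline m)=\exp\Big(\sum_im_i\log s_i\Big)\in J\big(B[\underline m][\varepsilon]/(\varepsilon^j)\big),\qquad j\geq1 .
\]
At $\underline m\in\Zz^{d-1}$ they specialize to $\sum_im_is_i$.

By Riemann--Roch, only the $\underline\nu$ with $0\leq\sum_i\nu_i\leq 2g-2$ matter, where $g$ is the genus; for these, $h_b(\underline\nu)\leq g$. The corresponding divisors have the form $D_0+\sum_im_i\,d(p_i-p_d)$, with $\underline m\in\Zz^{d-1}$ and $D_0$ in a finite set. Fix $D_0$ and $r\in\{1,\ldots,g\}$. Let $W\subset J$ be the reduced closed subscheme of classes $s$ with $h^0(D_0+s)\geq r$. For each $j$, its pullback by $s(\underline m)$ is defined by an ideal of $B[\underline m][\varepsilon]/(\varepsilon^j)$. Let $\mathfrak a\subset B[\underline m]$ be the ideal generated by the coefficients of $1,\varepsilon,\ldots,\varepsilon^{j-1}$ in the elements of these ideals, for all $j$.

Let $\underline m\in\Zz^{d-1}$ correspond to $\underline\nu$. Then $h_b(\underline\nu)\geq r$ if and only if the $k[[\varepsilon]]$-point $\sum_im_is_i$ factors through $W$. This holds if and only if it does so modulo every $\varepsilon^j$, that is, if and only if $\mathfrak a$ vanishes at $(b,\underline m)$.

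The ring $B[\underline m]$ is Noetherian. Choose finitely many generators $\Phi$ of $\mathfrak a$ for each of the finitely many pairs $(D_0,r)$, and let $\Psi$ be spanned by their coefficients in $B$. For integral $\underline m$, each $\Phi(\underline m)$ lies in $\Psi$. If $b$ is injective on $\Psi$, it kills $\Phi(\underline m)$ if and only if $b^*$ does. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:special}}
The symmetric group acts on $B$ by permuting the $a_i$. Its ring of invariants is $\Qq[\underline\lambda][1/D]$, where $\underline\lambda$ denotes all the coefficients of $M$, and $D$ is $c$ times the discriminant of $M_d$. The norms $\prod_\sigma\sigma(\psi)$ of the elements $\psi\in\Psi$ span a finite-dimensional subspace of this ring. After multiplication by a fixed power of $D$, they are polynomials in $\underline\lambda$ of degree at most some $\Delta\geq\deg(D)$.

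Let $M$ be as in the statement. Then $D(M)\neq0$, so $M$ satisfies \eqref{eq:transverse} and comes from some $b$. For $\psi\in\Psi$ nonzero, $b$ does not kill the norm of $\psi$, hence does not kill $\psi$. By Lemma \ref{lem:skolem}, $h_b=h_{b^*}$.

As $F$ is infinite, a tuple $\underline\nu$ equals $(\nu_i(G))_i$ for some nonzero $G\in\A$ if and only if lowering any one coordinate of $\underline\nu$ by $1$ lowers $h_b$. So the same tuples occur for $b$ and for $b^*$. Since the $\nu_i$ are additive, \eqref{eq:additive} depends only on this set of tuples. It holds for $b^*$ by Proposition \ref{prop:generic}, and so it holds for $b$. \qed

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $K$ is the fraction field of $R$.

\subsection{Proof of Theorem \ref{thm:exist} and Proposition \ref{prop:one}}
Let $R_0$ be an integral domain, $c\in R_0$ nonzero, and $a,b\geq1$ coprime. Then $u^b+cx^a$ is prime in $R_0[u,x]$, because it is monic in $u$ and irreducible over the fraction field of $R_0$.

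For Theorem \ref{thm:exist}(a), give $x_1$ and $x_2$ the weights $e+2$ and $e+1$, and the other variables the weight $0$. Then $M=x_1^{e+1}+x_2^{e+2}$ is prime and is its own top form. If $\deg_{\x}(P)\leq e$, then $w(P)\leq e(e+2)<w(M)$, and Lemma \ref{lem:key} applies.

The first assertion of Theorem \ref{thm:exist}(b) is Lemma \ref{lem:key} with all weights equal to $1$. Conversely, let $M$ be $(d-1)$-universal with top form $\varphi$. The irreducible polynomial $P=y-(M-\varphi)$ has $P(M)=\varphi$. So $\varphi$ is irreducible, hence prime if $R$ is a UFD.

For Proposition \ref{prop:one}(a), work over $R_0$ and give $x$ and $u$ the weights $b$ and $d$. The top form $u^b+cx^d$ of $M$ is prime, and $w(P)\leq(d-1)b+dh<db$. Lemma \ref{lem:key} applies again. If $R_0$ is infinite, the coefficients of $M$ range independently over infinite sets, whence the density.

For Proposition \ref{prop:one}(b), note that $x-tM(x)$ reduces to $x$ modulo the maximal ideal. By Hensel's lemma it has a root $a\in R$. Since its degree is at least $2$, $x-a$ is a proper factor. \qed

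\subsection{Proof of Theorem \ref{thm:NL}}
Take $\Delta$ from Proposition \ref{prop:special}. By Lemma \ref{lem:descent}(c), we may assume that $K=k$ is algebraically closed. Let $P\in k[\x,y]$ be irreducible with $\deg_{\x}(P)\leq d-3$. By Lemma \ref{lem:descent}(a), $P(M)$ is nonconstant. Suppose $P(M)=GH$ in $k[\x]$, so that $P=GH$ in $\A$. By \eqref{eq:additive} and (C1), $G$ and $H$ are represented by $Q_1,Q_2\in k(y)[\x]$ whose degrees add up to at most $d-3$. Hence $P=Q_1Q_2$. By Lemma \ref{lem:descent}(b), $Q_1$ and $Q_2$ lie in $k[\x,y]$. So one of them is constant, and so is $G$ or $H$. \qed

\subsection{Proof of Theorem \ref{thm:dense}}
(a) If $e\geq d$, no $M\in\Pol_{R,n,d}$ is $e$-universal: take $P=y-M$. If $e<d$, it suffices by Theorem \ref{thm:exist}(b) to show that prime forms are Zariski-dense among forms of degree $d$.

\emph{1st case: $R$ is not a field.} Fix a prime $\pi\in R$. Consider the forms $\varphi$ in which the coefficient of $x_2^d$ is $\pi b$ with $b\in1+\pi R$, the coefficient of $x_1^d$ is in $1+\pi bR$, and the other coefficients are in $\pi R$. They are Zariski-dense and primitive. They are irreducible over $K$, because $\varphi(x_1,1,0,\ldots,0)$ is an Eisenstein polynomial of degree $d$. So they are prime.

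\emph{2nd case: $R=K$ and $n\geq3$.} Absolutely irreducible forms make up a Zariski open set. It contains $x_1^d+x_2^{d-1}x_3$, and $K$ is infinite.

\emph{3rd case: $R=K$, $n=2$, and $K$ has a separable extension $L$ of degree $d$.} The map $(c,z)\mapsto c\,N_{L/K}(x_1-zx_2)$, from $K\times L\simeq K^{d+1}$ to binary forms, is dominant, as one sees over $\overline K$. The pairs with $c\neq0$ and $K(z)=L$ are Zariski-dense, and give irreducible forms.

\smallskip
(b) Here $R=K$ and $d\geq2$. Let $M$ have a top form $M_d$ with nonzero discriminant. As $(K,2,d)$ is exceptional, $M_d=\varphi_1\varphi_2$ with $\varphi_1,\varphi_2$ coprime and nonconstant. Write $M_{d-1}=\varphi_1A_2+\varphi_2A_1$, with $A_j$ a form of degree $\deg(\varphi_j)-1$. Then
\[
P=y-M+(\varphi_1+A_1)(\varphi_2+A_2)
\]
is irreducible, $\deg_{\x}(P)\leq d-2$, and $P(M)$ is reducible. So for $e\geq d-2$ the $e$-universal polynomials lie in a hypersurface.

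Now let $e\leq d-3$. Put $J=\binom{d+2}2$ and take $\Delta$ from Theorem \ref{thm:NL}. The field $K$ is not a number field, since it has no extension of degree $d$. So it contains an element $z$ which is transcendental or of degree $\geq(\Delta+1)^J$ over $\Qq$. Consider the $M$ with coefficients
\[
r_jz^{(\Delta+1)^j},\qquad r_j\in\Qq^\times,\quad j=0,\ldots,J-1 .
\]
They are Zariski-dense. The monomials of degree $\leq\Delta$ in these coefficients are nonzero rational multiples of distinct powers $z^i$ with $i<(\Delta+1)^J$. They are therefore linearly independent over $\Qq$, and Theorem \ref{thm:NL} applies. \qed

\subsection{Proof of Theorem \ref{thm:box}}
In each part we find a nonempty Zariski open set of $M$ for which the values $P(M)$ are irreducible over $K$, and a Zariski-dense set for which they are primitive. Their intersection has the required properties. Let $\lambda$ denote the coefficient of $x_1^{d_1}\cdots x_n^{d_n}$ in $M$. We always require $\lambda\neq0$, so that $\deg(M)=|\underline d|$.

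\smallskip
(a) Let $Q$ be an irreducible factor of some $P_i$ over $\overline K$. The hypersurface $Q=0$ is integral of dimension $n\geq2$. It is embedded in an affine space by $y$ and the nonconstant monomials of $\Pol_{R,n,\underline d}$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, a general hyperplane section is integral. In other words, $Q(M)$ is irreducible over $\overline K$ for $M$ in a nonempty open set. Lemma \ref{lem:descent}(c) then gives the irreducibility of all $P_i(M)$ over $K$ on a nonempty open set.

If $R^\times$ is infinite, the $M$ with $\lambda\in R^\times$ are Zariski-dense, and for them the $P_i(M)$ are primitive by \eqref{eq:prim}. If $R^\times$ is finite, $R$ has infinitely many non-associate primes by Euclid's argument. Choose $c\in R$ with $\prod_iP_i(\x,c)\neq0$, and a prime $\pi$ not dividing this polynomial. The $M\equiv c\pmod\pi$ for which $\lambda$ is a power of $\pi$ are Zariski-dense. For them, no $P_i(M)$ is divisible by $\pi$, nor by any other prime of $R$, by \eqref{eq:prim}.

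\smallskip
(b) We may assume $P\notin R$, so that $P$ is primitive and irreducible over $K$. The $M$ for which $\lambda$ is prime to the coefficient of $x_1^{d_1-1}x_2^{d_2}\cdots x_n^{d_n}$ are Zariski-dense. For them $P(M)$ is primitive by \eqref{eq:prim}, since $\deg_{\x}(P)\leq|\underline d|-n$.

Let $c_j$ be the coefficient of $x_j^{d_j}$ in $M$, a polynomial in the $n-1\geq2$ other variables. By Bertini's theorem, all the $c_j$ are irreducible for $M$ in a nonempty open set. Fix such an $M$, and let $X\subset(\Pp^1)^n$ be the hypersurface of multidegree $\underline d$ over $K(y)$ defined by $M-y$. It is integral and Cohen--Macaulay. Its intersection $E_j$ with $\{x_j=\infty\}$ is defined by $c_j$, so it is integral, and $1/x_j$ is a uniformizer at its generic point.

Suppose $P(M)=GH$ in $K[\x]$. Let $g_j$ and $h_j$ be the pole orders of $G$ and $H$ along $E_j$. Then $g_j+h_j\leq\deg_{x_j}(P)<d_j$. The functions $G$ and $H$ define nonzero sections of $\mathcal O_X(\underline g)$ and $\mathcal O_X(\underline h)$ off a set of codimension $2$, hence on all of $X$.

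The obstruction to lifting $G$ to $(\Pp^1)^n$ lies in $H^1(\mathcal O(\underline g-\underline d))$. By the K\"unneth formula, this group vanishes unless $g_j\geq d_j$ for $n-1$ indices $j$. In that case $h_j<0$ for at least two indices. Then $H^0(\mathcal O(\underline h))$ and $H^1(\mathcal O(\underline h-\underline d))$ both vanish, which gives $H=0$, a contradiction. So $G$ lifts, and by symmetry $H$ does too.

Thus $G$ and $H$ are represented by $Q_1,Q_2\in K(y)[\x]$ of multidegrees at most $\underline g$ and $\underline h$. For degree reasons $Q_1Q_2=P$. By Lemma \ref{lem:descent}(b), $Q_1,Q_2\in K[\x,y]$, so $G$ or $H$ is constant. As $P(M)$ is nonconstant by Lemma \ref{lem:descent}(a), it is irreducible over $K$. \qed

\begin{thebibliography}{BDKN22}

\bibitem[AM73]{AM} S.~S. Abhyankar and T.~T. Moh, \emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II}, J. Reine Angew. Math. 260 (1973), 47--83, and 261 (1973), 29--54.

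\bibitem[BDK25]{BDK} A. Behajaina, P. D\`ebes and J. K\"onig, \emph{Integrally Hilbertian rings and the polynomial Schinzel hypothesis}, arXiv:2502.09959.

\bibitem[BDW26]{BDW} A. Behajaina, P. D\`ebes and M. Widmer, \emph{Integral specializations of polynomials: Hilbert irreducibility, coprimality, and density}, arXiv:2610.20165.

\bibitem[BDKN22]{BDKN} A. Bodin, P. D\`ebes, J. K\"onig and S. Najib, \emph{The Hilbert--Schinzel specialization property}, J. Reine Angew. Math. 785 (2022), 55--79; arXiv:2009.07254.

\bibitem[BDN20]{BDN} A. Bodin, P. D\`ebes and S. Najib, \emph{The Schinzel hypothesis for polynomials}, Trans. Amer. Math. Soc. 373 (2020), 8339--8364; arXiv:1902.08155.

\bibitem[BZ06]{BZ} A.~I. Bonciocat and A. Zaharescu, \emph{Irreducibility results for compositions of polynomials in several variables}, arXiv:math/0607656.

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

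\bibitem[Cha41]{Cha} C. Chabauty, \emph{Sur les points rationnels des courbes alg\'ebriques de genre sup\'erieur \`a l'unit\'e}, C. R. Acad. Sci. Paris 212 (1941), 882--885.

\bibitem[Gre88]{Gre} M. Green, \emph{A new proof of the explicit Noether--Lefschetz theorem}, J. Differential Geom. 27 (1988), 155--159.

\bibitem[Jou83]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[Mac36]{Mac} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem[SS58]{SS} A. Schinzel and W. Sierpi\'nski, \emph{Sur certaines hypoth\`eses concernant les nombres premiers}, Acta Arith. 4 (1958), 185--208.

\bibitem[Ser88]{Ser} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem[Voi96]{Voi} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996), 200--213.

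\end{thebibliography}

\end{document}
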